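\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CPred}{\mathsf{CP{+}\forall red}}
\newcommand{\QRes}{\mathsf{Q\mbox{-}Res}}
\newcommand{\QURes}{\mathsf{QU\mbox{-}Res}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\LDL}{\mathsf{LDL}}
\newcommand{\ELDL}{\mathsf{ELDL}}
\newcommand{\lex}{\operatorname{lex}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\uni}{\operatorname{uni}}
\newcommand{\lay}{\operatorname{lay}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Easy}{\mathit{Easy}}
\newcommand{\Hard}{\mathit{Hard}}
\newcommand{\D}{\mathcal{D}}

\title{Peeling Halfspaces:\\ A Closure Theorem for Linear Decision Lists\\ and a Characterisation of QBF Cutting Planes}
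\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear decision list is a sequence of labelled halfspaces, which outputs the label of the first halfspace containing its input. Halfspaces are not closed under intersection, so the usual product construction is unavailable for such lists. Accordingly, the known simulation of constant-rank linear decision trees uses a strictly stronger model, lists of exact threshold queries.

We show that the stronger model is unnecessary. For arbitrary weights, polynomial-length linear decision lists are closed under all Boolean operations of constant arity, and they compute exactly the same functions as polynomial-size linear decision trees of constant rank. Every linear decision tree, whatever its rank, has an equivalent list of quasi-polynomial length.

We give two applications to quantified Boolean formulas (QBF). For bounded alternation, we prove that genuine proof size in QBF Cutting Planes is polynomially equivalent to the length of the shortest linear decision list computing a countermodel. For unbounded alternation, we prove that no measure on countermodels characterises either Cutting Planes or resolution. For such measures, this answers a question of Beyersdorff, Blinkhorn, Mahajan and Peitl in the negative.
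\end{abstract}

\noindent\textbf{Keywords:} linear decision lists, threshold functions, quantified Boolean formulas, proof complexity.

\section{Introduction}

\subsection{Threshold queries in lists and trees}

One of the first things to ask of a computational model is whether it can combine two of its own computations. If $f$ and $g$ have small representations, do $f\wedge g$ and $f\oplus g$ have small representations too? We consider this question for \emph{linear decision lists}, that is, decision lists \cite{Riv87} whose queries are linear threshold functions with unrestricted weights. The class $\LDL$ of functions with polynomial-length lists lies inside depth-two threshold circuits, and its power and limitations have been studied in \cite{TV97,CMMS20,DVMS24,PP26}.

\subsubsection*{The trouble with intersections}
For ordinary decision lists the answer is immediate. Two lists are combined by querying the conjunction of one term from each, with the pairs taken in lexicographic order. The same idea turns a decision tree of rank $r$ into a list whose queries are conjunctions of $r$ queries of the tree \cite{Blu92}.

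With threshold queries this construction leaves the model. Dahiya, Vignesh, Mahajan and Sreenivasaiah \cite{DVMS24} showed that polynomial-length lists of conjunctions of constantly many threshold functions give exactly the class $\ELDL$, defined by lists of \emph{exact} threshold queries. They thereby placed polynomial-size linear decision trees of constant rank in $\ELDL$. This class is strictly larger than $\LDL$. It contains the disjunction of $n$ equality tests on $n$-bit strings, which needs linear decision lists of length $2^{\Omega(n)}$ \cite{IW10,CMMS20}.

Lists are the trees of rank one. These results leave undecided whether trees of rank two are already stronger, and even whether the exclusive or of two threshold functions always has a short list. We know of no later work that decides either question.

\subsubsection*{Decision lists in proof complexity}
The same obstacle appears in the study of quantified Boolean formulas. A refutation of a QBF yields a \emph{countermodel}, that is, a winning strategy for the universal player. For QBF Cutting Planes ($\CPred$), this strategy is given by linear decision lists, so lower bounds for lists imply lower bounds for proofs \cite{BCMS18}.

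For some systems there is a converse. It concerns \emph{genuine} size, where propositional reasoning is delegated to an $\NP$ oracle \cite{BHP20}. Genuine hardness in QBF Frege systems corresponds to circuit lower bounds \cite{BP16}. At bounded alternation, it is characterised for resolution by decision lists of terms \cite{BBMP23}, and for Polynomial Calculus by polynomial decision lists \cite{BHKS24}. In both cases the queries are closed under intersection. To our knowledge, no such characterisation was known for Cutting Planes. For unbounded alternation, the choice of the right model was left open in \cite{BBMP23} even for resolution.

\subsection{Our contributions}

We settle the closure question, and then determine exactly for which amounts of alternation a characterisation by countermodels exists. Below, $n$ is the number of variables and $L=L(n)=O(n^2\log n)$ is a fixed polynomial factor.

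\subsubsection{Peeling a halfspace}
Our tool is a way of removing a halfspace from the Boolean cube in $L$ steps, so that each step removes new points only from the bounding hyperplane of its query (Lemma~\ref{lem:peel}). A query of this kind can be combined with any second halfspace in one inequality. The combined query accepts more than the intersection, but earlier rules have already dealt with every surplus point.

\subsubsection{Closure of lists and collapse of rank}
Any function of $r$ lists of length $s$ has a list of length at most $L^{r-1}s^r$ (Theorem~\ref{thm:compose}). The exponent of $s$ is optimal up to a constant factor. A linear decision tree with $S$ leaves and rank $r\geq1$ has an equivalent list of length at most $SL^{r-1}$ (Theorem~\ref{thm:tree}). Hence polynomial-size trees of constant rank compute \emph{exactly} $\LDL$, which improves the upper bound $\ELDL$ of \cite{DVMS24} to an equality.

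\subsubsection{Applications to QBF}

\subsubsection*{A. A characterisation of Cutting Planes.}
Let $\Phi$ be a false QBF with $d$ universal blocks. Write $\red(\Phi)$ for the least number of universal reductions in a $\CPred$ refutation, and $\uni(\Phi)$ for the least length of a linear decision list computing a countermodel. We prove (Theorem~\ref{thm:char}) that
\[
\uni(\Phi)\leq\bigl(L(\red(\Phi)+1)\bigr)^d
\qquad\text{and}\qquad
\red(\Phi)\leq 2\bigl(L\uni(\Phi)\bigr)^d .
\]
Thus, at bounded alternation, every superpolynomial genuine lower bound for $\CPred$ is a lower bound for linear decision lists. Peeling is used for both inequalities.

\subsubsection*{B. The limit of characterisations.}
We construct two QBFs with the same prefix and the same countermodels, one of which has a resolution refutation with $d2^m$ reductions, while the other needs $2^{dm}$ reductions even in $\CPred$. Consequently, once the number of blocks is allowed to grow, however slowly, \emph{no} way of assigning sizes to countermodels characterises resolution or Cutting Planes (Theorem~\ref{thm:dichotomy}).

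\subsection{Relation to previous work}

The ingredients of the peeling lemma have a history. Rounding weights one binary digit at a time was used by Eisenbrand and Schulz to bound Chv\'atal rank in the cube \cite{ES03}. It was also used by Hansen and Podolskii to write a threshold function as a disjoint union of polynomially many exact threshold functions \cite{HP10}, and our slices are of that kind. What we need in addition is an order on the slices in which each equation can be relaxed to an inequality.

Processing a polytope one face at a time is the method by which Dadush and Tiwari \cite{DT20} and Fleming et al.\ \cite{FGI21} translate branching proofs into Cutting Planes. The latter turn a proof of size $s$ with coefficients at most $c$ into one of size $s(cn)^{\log s}$. Our recursion on trees follows theirs and that of Blum \cite{Blu92}, but our bounds do not depend on the weights.

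On the QBF side, we use round-based strategy extraction \cite{GGB11,BCMS18}, and the fact that a linear inequality has a single best universal response \cite{BBH19}. Lists that output all universal variables at once come from \cite{BBMP23}, and Section~\ref{sec:char} follows the plan of the characterisation given there. The formulas of Section~\ref{sec:unbounded} are built from the equality formulas of \cite{BBH19}, and their lower bound counts responses as in that paper. Interleaved equality formulas were used in \cite{BBMP23} to show that one particular model fails at unbounded alternation. Our pair of formulas excludes all models of countermodels at once.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:primer} treats two special cases by hand. We develop peeling in Section~\ref{sec:peel} and apply it to lists and trees in Section~\ref{sec:closure}. Sections~\ref{sec:char} and~\ref{sec:unbounded} deal with QBFs of bounded and unbounded alternation. Section~\ref{sec:concl} lists what remains open.

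\section{Preliminaries}\label{sec:prelim}

\subsection{Halfspaces, lists and trees}

A \emph{form} is an affine function $g(x)=w_0+\sum_i w_ix_i$ with integer coefficients, evaluated on $\{0,1\}^n$. A \emph{halfspace} is a set $\{g\geq0\}=\{x\in\{0,1\}^n: g(x)\geq 0\}$. It is \emph{over} a set of variables $V$ if $g$ can be chosen with coefficient zero outside $V$. The whole cube is a halfspace, and so is the complement of any halfspace. We use the classical bound on weights.

\begin{thm}[Muroga \cite{Mur71}]\label{thm:muroga}
There is a non-decreasing positive integer function $q(n)=O(n\log n)$ such that every halfspace over at most $n$ variables is defined by a form in those variables whose coefficients, including the constant, have absolute value less than $2^{q(n)}$.
\end{thm}

Throughout, $n\geq1$ is the total number of variables and $L:=n(q(n)+1)$. Note that $L\geq2$.

A \emph{rule} is a pair $(H,a)$ of a halfspace and an output, which may come from any set. It \emph{applies} to $x$ if $x\in H$. A \emph{linear decision list}, or just \emph{list}, of length $s$ is a sequence of $s$ rules whose last halfspace is the whole cube. It maps $x$ to the output of the first rule that applies.

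A \emph{linear decision tree} is a binary tree whose inner nodes test membership in halfspaces and whose leaves carry outputs. Its size is its number of leaves. The \emph{rank} \cite{EH89} of a leaf is $0$. A tree whose two subtrees have ranks $r_0$ and $r_1$ has rank $\max(r_0,r_1)$ if $r_0\neq r_1$, and $r_0+1$ otherwise. A tree of size $S$ has rank at most $\log_2S$, and a list of length $s$ is a tree of size $s$ and rank at most one.

\subsection{Quantified Boolean formulas}

We consider QBFs
\[
\Phi=\exists X_1\forall U_1\cdots\exists X_d\forall U_d\exists X_{d+1}\cdot\phi ,
\]
where $d\geq1$, the \emph{matrix} $\phi$ is a CNF, and only $X_1$ and $X_{d+1}$ may be empty. We write $|\Phi|$ for the length of $\Phi$ and $\langle V\rangle$ for the set of assignments to $V$.

A \emph{strategy} is a function $f:\langle X_1\cup\dots\cup X_d\rangle\to\langle U_1\cup\dots\cup U_d\rangle$ whose values on $U_i$ depend only on $X_1,\dots,X_i$. A total assignment \emph{follows} $f$ if its universal part is the value of $f$ on its existential part. A \emph{countermodel} is a strategy such that every assignment following it falsifies $\phi$. A QBF is false if and only if it has a countermodel.

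\subsection{QBF Cutting Planes and genuine size}

The system $\CPred$ \cite{BCMS18} extends Cutting Planes by \emph{universal reduction}. From an inequality with no variable right of $U_i$, one may derive the result of assigning constants to some variables of $U_i$.

In an \emph{oracle refutation} \cite{BHP20}, every line is a linear inequality that either follows from an earlier line by reduction, or is entailed over Boolean assignments by $\phi$ and the earlier lines. The last line is $0\geq1$. Every $\CPred$ refutation is an oracle refutation. We write $\red(\Phi)$ for the least number of reductions in an oracle refutation of $\Phi$. Since Cutting Planes is implicationally complete, this is also the least number of reductions in an ordinary refutation.

The systems $\QRes$ \cite{KKF95} and $\QURes$ \cite{VG12} work with clauses. They resolve on existential variables and on all variables, respectively, and may delete universal literals that are right of all existential variables of the clause. Their oracle versions are defined as above. Clauses are inequalities, and one clausal reduction amounts to at most $d$ of our reductions followed by a weakening. So a refutation in any of these systems has at least $\red(\Phi)/d$ lines.

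\section{Two direct constructions}\label{sec:primer}

In this section we build lists for the exclusive or of two halfspaces $G$ and $H$ in two special cases. They show what the general construction has to achieve.

Suppose first that $H=\{p\geq0\}$, where $p$ never exceeds some small $W\geq 0$. For $c=W,W-1,\dots,0$, write down the two rules
\[
\bigl(\{p>c\}\cup(\{p=c\}\cap G),\,0\bigr),\qquad \bigl(\{p\geq c\},\,1\bigr).
\]
The first set is a halfspace, obtained by giving $p-c$ a much larger weight than the form of $G$. Its part $\{p>c\}$ is harmless, because those points have met an earlier rule. These rules treat the points of $H$ correctly and ignore all others. Appending $(G,1)$ and a default output $0$ completes the list.

Now let $H$ express $a\geq b$ for two $m$-bit numbers. The difference $a-b$ takes exponentially many values, so we cannot run through them. Instead, let $p_j$ be the difference after the $j$ lowest bits of both numbers are deleted. If $p_j\geq2$, then $j<m-1$ and $p_{j+1}\geq1$. We may therefore run through the slices
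\[
p_{m-1}=1,\quad p_{m-2}=1,\quad\dots,\quad p_0=1,\quad p_0=0 .
\]
Together they cover $H$, and when a slice is reached, everything above it has been removed. The slices are no longer parallel, but the construction never needed them to be.

\section{Peeling}\label{sec:peel}

In this section we isolate the property of the slices used above and show that every halfspace admits polynomially many slices with that property.

\subsection{Thin sequences}

\begin{defi}[thin sequence]
A sequence of forms $g_1,\dots,g_K$ is \emph{thin} if, for every $x$ and $k$, the inequality $g_k(x)>0$ implies that $g_j(x)\geq0$ for some $j<k$. It \emph{covers} the set $\bigcup_k\{g_k\geq0\}$.
\end{defi}

Thus, at each covered point, the first non-negative form has value exactly zero. A concatenation of thin sequences is thin.

\begin{lem}[peeling]\label{lem:peel}
Every halfspace $H$ over $V$ is the set covered by a thin sequence of $L$ forms in the variables $V$.
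\end{lem}

\begin{proof}
Put $q=q(n)$. By Theorem~\ref{thm:muroga}, $H=\{w_0+\sum_iw_ix_i\geq0\}$, where $|w_i|<2^q$ for all $i$ and $w_i=0$ for variables outside $V$. For $0\leq j\leq q$, define
\[
p_j(x):=\lfloor w_0/2^j\rfloor+\sum_{i=1}^n\lfloor w_i/2^j\rfloor x_i .
\]
For every integer $w$ we have $\lfloor w/2^j\rfloor-2\lfloor w/2^{j+1}\rfloor\in\{0,1\}$. Hence, on the cube,
\begin{equation}\label{eq:scale}
2p_{j+1}\;\leq\; p_j\;\leq\;2p_{j+1}+n+1\qquad(0\leq j<q).
\end{equation}
Also $p_q\leq0$, since all its coefficients lie in $\{-1,0\}$.

The sequence consists of the forms $p_j-c$. In the outer loop $j$ decreases from $q$ to $0$, and in the inner loop $c$ decreases from $n-1$ to $0$. There are $n(q+1)=L$ forms.

If $p_j(x)-c\geq0$, then $p_j(x)\geq0$, and the left inequality of \eqref{eq:scale} gives $p_0(x)\geq0$. So only points of $H$ are covered. All of $H$ is covered, since the last form is $p_0$.

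To check thinness, suppose that $p_j(x)-c>0$. If $c<n-1$, then the preceding form $p_j-(c+1)$ is non-negative at $x$. If $c=n-1$, then $p_j(x)\geq n\geq 1$, so $j<q$. The right inequality of \eqref{eq:scale} gives $2p_{j+1}(x)\geq-1$. As $p_{j+1}(x)$ is an integer, it is non-negative, and $p_{j+1}$ is the preceding form.
\end{proof}

\subsection{Grafting}

We now use a thin sequence to run one list under the control of a halfspace.

\begin{defi}[lexicographic halfspace]
For forms $g_1,\dots,g_K$, let $\lex(g_1,\dots,g_K)$ be the set of points $x$ at which the vector $(g_1(x),\dots,g_K(x))$ is zero or has a positive first non-zero entry.
\end{defi}

This set is a halfspace over the variables of the $g_k$. Indeed, let $M$ be an integer larger than every $|g_k(x)|$. Then $\sum_kM^{K-k}g_k(x)$ has the sign of the first non-zero entry, because the entries after position $k$ contribute at most $M^{K-k}-1$ in absolute value.

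\begin{lem}[grafting]\label{lem:graft}
Let $H$ be a halfspace, and let $f$ be computed by a list of length $s$. There is a sequence of $Ls$ rules such that no rule applies outside $H$, some rule applies to each $x\in H$, and the first such rule outputs $f(x)$.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_L$ be a thin sequence covering $H$. Let the list for $f$ have rules $(\{h_j\geq0\},a_j)$ for $j\in[s]$. Take the rules
\[
\bigl(\lex(g_k,h_j),\,a_j\bigr),\qquad k\in[L],\ j\in[s],
\]
ordered first by $k$ and then by $j$. Since $\lex(g_k,h_j)\subseteq\{g_k\geq0\}\subseteq H$, none applies outside $H$.

For $x\in H$, let $k$ be least with $g_k(x)\geq0$. No rule with a smaller first index applies to $x$. By thinness $g_k(x)=0$, so rule $(k,j)$ applies if and only if $h_j(x)\geq0$. There is such a $j$, and the least one has $a_j=f(x)$.
\end{proof}

\section{Closure and collapse}\label{sec:closure}

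In this section we derive the main results on lists and trees. The closure theorem is stated in an adaptive form, in which each list may depend on the outputs of the earlier ones.

\begin{thm}[closure]\label{thm:compose}
Consider a computation with $r\geq 1$ stages on input $x$. Stage $i$ computes a value $a_i$ by applying to $x$ a list of length at most $s_i$, which may depend on $a_1,\dots,a_{i-1}$. Then every function of $(a_1,\dots,a_r)$ is computed from $x$ by one list of length at most $L^{r-1}s_1\cdots s_r$.
\end{thm}

\begin{proof}
We use induction on $r$. For $r=1$, relabel the outputs. For $r>1$, consider a rule $(H,a)$ of the first list. With $a_1$ fixed to $a$, the remaining stages give a function that has a list of length at most $L^{r-2}s_2\cdots s_r$. Replace $(H,a)$ by the rules that Lemma~\ref{lem:graft} provides for $H$ and this function. Do so for every rule of the first list.

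The first group of rules that applies to $x$ comes from the first original rule that applies to $x$, and it gives the correct output. Some rule applies to every input, so the last halfspace can be replaced by the whole cube without changing the function.
\end{proof}

\begin{thm}[trees to lists]\label{thm:tree}
A linear decision tree of size $S$ and rank at most $r$, where $r\geq1$, has an equivalent list of length at most $SL^{r-1}$.
\end{thm}

\begin{proof}
We use induction on the tree. A leaf is a list of length one. Otherwise, one of the two subtrees has rank at most $r-1$. Complementing the root query $H$ if necessary, we may assume that this is the subtree $T_1$ reached by the points of $H$. Let $T_0$ be the other subtree, and let $S_1$ and $S_0$ be their sizes.

If $T_1$ is a leaf with output $a$, begin with the single rule $(H,a)$. If not, then $r\geq2$, and $T_1$ has a list of length at most $S_1L^{r-2}$. In that case, begin with the rules given by Lemma~\ref{lem:graft} for $H$ and this list. Either way, we have at most $S_1L^{r-1}$ rules, which treat $H$ correctly and do not apply elsewhere. Append a list for $T_0$ of length at most $S_0L^{r-1}$.
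\end{proof}

The following consequences are immediate. For the last one, recall that rank is at most $\log_2S$.

\begin{cor}\label{cor:collapse}
For unrestricted weights, the following hold.
\begin{enumerate}
\item $\LDL$ is closed under every Boolean operation of constant arity.
\item For each constant $r\geq1$, polynomial-size linear decision trees of rank at most $r$ compute exactly the functions in $\LDL$. In particular, they compute a proper subclass of $\ELDL$.
\item Every linear decision tree of size $S$ on $n\geq2$ variables has an equivalent list of length $S^{O(\log n)}$.
\end{enumerate}
\end{cor}

The exponent of the lengths in Theorem~\ref{thm:compose} has the right order. Inner product modulo two on $rm$ pairs of bits is the exclusive or of $r$ functions of $2m$ bits. Each of these has a list of length $s=4^m$, with one rule per input. The whole function needs length $2^{\Omega(rm)}=s^{\Omega(r)}$ \cite{TV97}.

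\section{Characterising QBF Cutting Planes}\label{sec:char}

In this section we prove that linear decision lists capture genuine size in $\CPred$. We first put refutations into a normal form (Subsection~\ref{sub:normal}), then pass from refutations to lists (Subsection~\ref{sub:tolists}) and back (Subsection~\ref{sub:back}). Halfspaces are now regarded as sets of total assignments to the $n$ variables of a false QBF $\Phi$ with $d$ universal blocks.

\subsection{A normal form}\label{sub:normal}

For $\beta\in\langle U_i\rangle$, let $\dist_\beta$ be the form that counts the variables of $U_i$ whose value differs from $\beta$.

\begin{defi}[reduction sequence]
A \emph{reduction sequence} of length $r$ consists of triples $(i_j,A_j,\beta_j)$ for $j\in[r]$, where $A_j$ is a halfspace over the variables left of $U_{i_j}$ and $\beta_j\in\langle U_{i_j}\rangle$. Writing $B_j:=A_j\cap\{\dist_{\beta_j}=0\}$, we require:
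\begin{itemize}
\item[(R1)] every assignment in $B_j$ falsifies $\phi$ or lies in $A_k$ for some $k<j$;
\item[(R2)] every assignment falsifies $\phi$ or lies in some $A_j$.
\end{itemize}
\end{defi}

If $A_j=\{g_j\geq0\}$, then $B_j=\lex(-\dist_{\beta_j},g_j)$. So $B_j$ is a halfspace that involves no variable right of $U_{i_j}$.

\begin{lem}\label{lem:normal}
The least length of a reduction sequence for $\Phi$ is $\red(\Phi)$.
\end{lem}

\begin{proof}
Take an oracle refutation with $r$ reductions. Let the $j$th have premise $p_j\geq0$ and act on $U_{i_j}$. As in \cite{BBH19}, let $\beta_j$ set a variable of $U_{i_j}$ to $1$ exactly when its coefficient in $p_j$ is negative. This choice minimises $p_j$, whatever the other variables are. Let $A_j$ be the set of assignments on which $p_j$ is negative after $U_{i_j}$ is overwritten with $\beta_j$.

Every assignment in $B_j$ falsifies the premise, and every assignment falsifying the conclusion lies in $A_j$. Suppose that $\sigma$ satisfies $\phi$ and lies outside $A_1,\dots,A_{j-1}$. Then it satisfies the conclusions of the first $j-1$ reductions, and hence every line before the conclusion of the $j$th. In particular $\sigma\notin B_j$, which proves (R1). If $\sigma$ satisfied $\phi$ and lay outside all $A_j$, it would satisfy $0\geq1$. This proves (R2).

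Conversely, take a reduction sequence with $A_j=\{g_j\geq0\}$. For a positive integer $M$ larger than all values of $g_j$, the inequality
\[
M\dist_{\beta_j}-g_j-1\geq0
\]
is false exactly on $B_j$. Reducing it by $\beta_j$ gives an inequality that is false exactly on $A_j$. We derive these pairs of lines in order. By (R1), each premise is entailed by $\phi$ and the earlier lines. By (R2), so is the final line $0\geq1$.
\end{proof}

The refutation just constructed has $2r+1$ lines. By Theorem~\ref{thm:muroga}, each can be written with polynomially many bits. Up to polynomial factors in $n$, it therefore makes no difference whether genuine size counts reductions, lines or bits.

\subsection{From refutations to lists}\label{sub:tolists}

We use two representations of a strategy.

\begin{defi}[unified and layered lists]
A \emph{unified list} for a strategy $f$ is a list over $X_1\cup\dots\cup X_d$ that computes $f$. A \emph{layered list} is a tuple $(\D_1,\dots,\D_d)$, where $\D_i$ is a list over the variables left of $U_i$ with outputs in $\langle U_i\rangle$. It computes the strategy that uses $\D_i$ in round $i$, and its length is the largest length of a $\D_i$. We write $\uni(\Phi)$ and $\lay(\Phi)$ for the least lengths of unified and layered lists computing countermodels of $\Phi$.
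\end{defi}

The first step is the usual strategy extraction.

\begin{prop}\label{prop:extract}
$\lay(\Phi)\leq\red(\Phi)+1$.
\end{prop}

\begin{proof}
Given a reduction sequence, let $\D_i$ consist of the rules $(A_j,\beta_j)$ with $i_j=i$, in order, followed by an arbitrary default rule. Let $\sigma$ follow the resulting strategy. If $\sigma$ lies in no $A_j$, it falsifies $\phi$ by (R2). Otherwise, let $j$ be least with $\sigma\in A_j$. Then $(A_j,\beta_j)$ is the first rule of $\D_{i_j}$ that applies, so $\sigma\in B_j$. By (R1), $\sigma$ falsifies $\phi$.
\end{proof}

Closure allows us to merge the layers.

\begin{prop}\label{prop:unify}
$\lay(\Phi)\leq\uni(\Phi)\leq\bigl(L\lay(\Phi)\bigr)^d$.
\end{prop}

\begin{proof}
Once the outputs of $\D_1,\dots,\D_{i-1}$ are substituted for the earlier universal variables, $\D_i$ is a list over existential variables. Theorem~\ref{thm:compose} therefore gives the second inequality.

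For the first, let $(H_j,\beta_j)_{j\in[s]}$ be a unified list for $f$. Let $H_j^i$ be the set of assignments to $X_1\cup\dots\cup X_i$ that extend to a point of $H_j$. This is a halfspace: in a form for $H_j$, give each later variable the value that maximises the form. Let $\D_i$ have the rules $(H^i_j,\beta_j|_{U_i})$.

Suppose that rule $j$ is the first rule of $\D_i$ to apply to an assignment $\alpha$. Some extension $x$ of $\alpha$ lies in $H_j$, and no extension lies in an earlier $H_k$. Hence $f(x)=\beta_j$. The values of $f$ on $U_i$ depend only on $\alpha$, so $\D_i$ computes them correctly.
\end{proof}

\subsection{From lists to refutations}\label{sub:back}

For the converse, a line for round $i$ must record which rules were used in all earlier rounds. This is again an intersection of halfspaces, and we again replace it by a lexicographic one.

\begin{prop}\label{prop:back}
$\red(\Phi)\leq2\bigl(L\lay(\Phi)\bigr)^d$.
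\end{prop}

\begin{proof}
Let $(\D_1,\dots,\D_d)$ be a layered list for a countermodel. By repeating last rules, we may assume that every $\D_i$ has length $s=\lay(\Phi)$. Put $N=Ls$.

Replace each halfspace of $\D_i$ by a thin sequence covering it, and label each form with the output of its rule. This gives a thin sequence $g^i_1,\dots,g^i_N$ in the variables left of $U_i$, with labels $\gamma^i_1,\dots,\gamma^i_N\in\langle U_i\rangle$. It covers all assignments. For an assignment $\sigma$, let $\kappa_i(\sigma)$ be the least $k$ with $g^i_k(\sigma)\geq0$. For this $k$, we have $g^i_k(\sigma)=0$, and $\gamma^i_k$ is the output of $\D_i$ on $\sigma$. Write $\delta^i_k$ for $\dist_{\gamma^i_k}$.

The tuples $v=(k_1,\dots,k_i)\in[N]^i$ with $1\leq i\leq d$ form a forest under extension. To $v$ we attach the triple $(i,A_v,\gamma^i_{k_i})$, where
\[
A_v:=\lex\bigl(g^1_{k_1},\,-\delta^1_{k_1},\,g^2_{k_2},\,-\delta^2_{k_2},\,\dots,\,-\delta^{i-1}_{k_{i-1}},\,g^i_{k_i}\bigr).
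\]
This is a halfspace over the variables left of $U_i$. We list the triples in post-order: children come before their parent, and the subtrees of siblings are taken in increasing order of the last coordinate. There are $N+\dots+N^d\leq2N^d$ triples. We show that they form a reduction sequence.

Condition (R2) holds because $\sigma\in A_{(\kappa_1(\sigma))}$ for every $\sigma$.

For (R1), let $\sigma\in A_v$ with $\delta^i_{k_i}(\sigma)=0$, and abbreviate $\kappa_l(\sigma)$ to $\kappa_l$. Read the vector defining $A_v$ from the left. As long as the entries read so far are zero, the next one is non-negative. An entry $-\delta^l_{k_l}(\sigma)$ must then be zero, and an entry $g^l_{k_l}(\sigma)$ is zero if $k_l=\kappa_l$. There are two cases.

\emph{Case 1.} There is a least $l\leq i$ with $k_l\neq\kappa_l$. All entries before $g^l_{k_l}(\sigma)$ are zero, so $g^l_{k_l}(\sigma)\geq0$ and hence $\kappa_l<k_l$. The tuple $w=(k_1,\dots,k_{l-1},\kappa_l)$ precedes $v$. All entries of its vector vanish at $\sigma$, so $\sigma\in A_w$.

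\emph{Case 2.} We have $k_l=\kappa_l$ for all $l\leq i$. Then all entries are zero, and $\sigma$ gives $U_l$ the output of $\D_l$ for every $l\leq i$. If $i=d$, then $\sigma$ follows the countermodel and falsifies $\phi$. If $i<d$, then $\sigma\in A_w$ for the child $w=(k_1,\dots,k_i,\kappa_{i+1})$, which precedes $v$.

Lemma~\ref{lem:normal} now gives the bound.
\end{proof}

The three propositions together yield the characterisation.

\begin{thm}\label{thm:char}
For every false QBF $\Phi$ with $d$ universal blocks,
\[
\uni(\Phi)\leq\bigl(L(\red(\Phi)+1)\bigr)^d
\qquad\text{and}\qquad
\red(\Phi)\leq2\bigl(L\uni(\Phi)\bigr)^d .
\]
In particular, a family of false QBFs of bounded alternation has polynomial-size oracle refutations in $\CPred$ if and only if it has countermodels computed by linear decision lists of polynomial length.
\end{thm}

We also learn that, at bounded alternation, the matrix matters only through its countermodels.

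\begin{cor}\label{cor:transfer}
Let $\Phi$ and $\Psi$ be false QBFs with the same prefix, having $d$ universal blocks. If every countermodel of $\Phi$ is a countermodel of $\Psi$, then $\red(\Psi)\leq2\bigl(L(\red(\Phi)+1)\bigr)^d$.
\end{cor}

\begin{proof}
We have $\lay(\Psi)\leq\lay(\Phi)$. Apply Propositions~\ref{prop:extract} and~\ref{prop:back}.
\end{proof}

\section{Unbounded alternation}\label{sec:unbounded}

In this section we show that the exponent $d$ in Corollary~\ref{cor:transfer} is optimal, and deduce that characterisations by countermodels end where bounded alternation ends.

\subsection{Two formulas with the same countermodels}

\begin{defi}[easy and hard equality]
For $d,m\geq1$ and $i\in[d]$, let $x_i,u_i,t_i,z_i$ be vectors of $m$ variables. Consider the prefix
\[
\exists x_1\,\forall u_1\,\exists t_1x_2\,\forall u_2\cdots\exists t_{d-1}x_d\,\forall u_d\,\exists t_d\,z_1\cdots z_d .
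\]
Let $\psi$ consist of the clauses
\[
(x_{ib}\vee u_{ib}\vee\neg y),\qquad(\neg x_{ib}\vee\neg u_{ib}\vee\neg y)
\]
for all $i\in[d]$, $b\in[m]$ and $y\in\{t_{ib},z_{ib}\}$. With this prefix, $\Easy(d,m)$ has matrix $\psi\wedge\bigvee_{i,b}t_{ib}$, and $\Hard(d,m)$ has matrix $\psi\wedge\bigvee_{i,b}z_{ib}$.
\end{defi}

The clauses of $\psi$ allow $t_{ib}$ or $z_{ib}$ to be true only if $x_{ib}\neq u_{ib}$. The two formulas differ in a single clause.

\begin{prop}\label{prop:same}
$\Easy(d,m)$ and $\Hard(d,m)$ are false and have the same countermodels. These are the strategies that, for each $i$, play $u_i=x_i$ whenever $t_1,\dots,t_{i-1}$ are all zero.
\end{prop}

\begin{proof}
Consider an assignment following such a strategy. If some $t_i$ is non-zero, take the least such $i$. Then $u_i=x_i$, so $\psi$ is false. If $t=0$, then $u=x$ and $\bigvee t_{ib}$ is false. Moreover, either $z=0$ and $\bigvee z_{ib}$ is false, or $z\neq0$ and $\psi$ is false. So both matrices are false in every case.

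Conversely, suppose that a strategy plays $u_{ib}\neq x_{ib}$ in a position where $t_1,\dots,t_{i-1}$ are zero. The existential player then sets $t_{ib}=z_{ib}=1$ and all other $t$- and $z$-variables to zero. This satisfies both matrices.
\end{proof}

The first formula can be refuted one block at a time.

\begin{prop}\label{prop:easy}
$\Easy(d,m)$ has a $\QRes$ refutation with $O(dm2^m)$ lines, and its value of $\red$ is at most $d2^m$.
\end{prop}

\begin{proof}
Let $T_i$ be the disjunction of all $t_{lb}$ with $l\leq i$. Then $T_d$ is an axiom and $T_0$ is empty. We derive $T_{i-1}$ from $T_i$.

For each $a\in\{0,1\}^m$, resolve away the variables of $t_i$, using the clauses of $\psi$ whose $x$- and $u$-literals are false under $x_i=u_i=a$. After $m$ steps we have the clause
\[
T_{i-1}\vee(x_i\neq a)\vee(u_i\neq a).
\]
Its existential variables are left of $u_i$, so one reduction removes the literals of $u_i$. The $2^m$ resulting clauses yield $T_{i-1}$ by $2^m-1$ resolution steps on $x_i$.
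\end{proof}

For the second formula, each step of a reduction sequence can account for only one of the $2^{dm}$ ways of copying $x$.

\begin{prop}\label{prop:hard}
$\red(\Hard(d,m))\geq2^{dm}$.
\end{prop}

\begin{proof}
Take a reduction sequence of length $r$. For each $j$, fix a form $h_j$ without $z$-variables such that $B_j=\{h_j\geq0\}$.

Let $a=(a_1,\dots,a_d)\in\{0,1\}^{dm}$, and let $\sigma$ be the assignment with $x=u=a$ and $t=z=0$. Call an assignment a \emph{deviation in round $i$} if
\begin{itemize}
\item it has $t=0$ and agrees with $\sigma$ on all variables left of $u_i$, and
\item exactly one $z$-variable is true, namely some $z_{ib}$ with $u_{ib}\neq a_{ib}$.
\end{itemize}
Every deviation satisfies the matrix. Let $j$ be least with $\sigma\in A_j$, and put $j=r+1$ if there is no such index.

We claim that no deviation lies in an $A_k$ with $k<j$. Otherwise, take the least such $k$, and a deviation $\tau\in A_k$ in some round $i$. If $i_k\leq i$, then $\tau$ and $\sigma$ agree on the variables of $A_k$. So $\sigma\in A_k$, contrary to the choice of $j$. If $i_k>i$, overwrite $u_{i_k}$ in $\tau$ with $\beta_k$. The result is still a deviation, and it lies in $B_k$. By (R1) it lies in an earlier halfspace of the sequence, contrary to the choice of $k$. This proves the claim.

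Since deviations exist, the claim and (R2) imply $j\leq r$. The claim and (R1) imply that $B_j$ contains no deviation. It follows that $\beta_j=a_{i_j}$. For otherwise, overwriting $u_{i_j}$ in $\sigma$ with $\beta_j$ and setting a suitable $z$-variable would give a deviation in $B_j$. Thus $\sigma\in B_j$, that is, $h_j(\sigma)\geq0$.

Now flip any one variable $u_{ib}$ in $\sigma$ and set $z_{ib}=1$. This gives a deviation, on which $h_j$ is negative. Hence the coefficient of $u_{ib}$ in $h_j$ is positive if $a_{ib}=1$, and negative if $a_{ib}=0$. The index $j$ therefore determines $a$, and $r\geq2^{dm}$.
\end{proof}

Fix $d$ and let $m$ grow, so that $L=2^{o(m)}$. Both formulas have layered lists of length $2^{m+o(m)}$ by Proposition~\ref{prop:extract}, while every countermodel has at least $2^{dm}$ different outputs. So the exponent $d$ cannot be lowered in Proposition~\ref{prop:unify}, Proposition~\ref{prop:back} or Corollary~\ref{cor:transfer}.

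\subsection{No measure on countermodels suffices}

We make precise what a characterisation by a computational model asks for.

\begin{defi}[characterisation]
A \emph{countermodel measure} $\mu$ assigns a positive integer to each pair of a prefix and a strategy for that prefix. For a false QBF $\Phi$, let $\mu(\Phi)$ be the least value of $\mu$ on a countermodel of $\Phi$. We say that $\mu$ \emph{characterises} a proof-size measure $S$ on a class of false QBFs if there is a polynomial $p$ such that every $\Phi$ in the class satisfies
\[
\mu(\Phi)\leq p(S(\Phi)+|\Phi|)\qquad\text{and}\qquad S(\Phi)\leq p(\mu(\Phi)+|\Phi|).
\]
\end{defi}

The definition covers size in any model that computes strategies, such as circuits, branching programs or decision lists. We do not require $\mu$ to be computable.

\begin{thm}\label{thm:dichotomy}
Let $D:\mathbb{N}\to\mathbb{N}$ be non-decreasing. Let $\mathcal{C}_D$ be the class of false QBFs that have at most $D(n)$ universal blocks, where $n$ is the number of variables.
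\begin{enumerate}
\item If $D$ is bounded, then the length of unified lists characterises $\red$ on $\mathcal{C}_D$.
\item If $D$ is unbounded, then no countermodel measure characterises $\red$ on $\mathcal{C}_D$. The same holds for the least number of lines in $\QRes$, $\QURes$ or $\CPred$, with or without the oracle.
\end{enumerate}
\end{thm}

\begin{proof}
The first part is Theorem~\ref{thm:char}. For the second, let $S$ be one of the listed measures. Suppose that $\mu$ characterises $S$ with a polynomial $p$, which we may take to be increasing. Fix $d$. For all large $m$, both $\Easy(d,m)$ and $\Hard(d,m)$ belong to $\mathcal{C}_D$.

By Proposition~\ref{prop:same}, $\mu$ has the same value on the two formulas. By Proposition~\ref{prop:easy}, and since $\CPred$ polynomially simulates $\QRes$ \cite{BCMS18}, we have $S(\Easy(d,m))\leq2^{c_0m}$ for large $m$, with an absolute constant $c_0$. Applying the two inequalities of the characterisation gives $S(\Hard(d,m))\leq2^{cm}$ for large $m$, where $c$ depends on $p$ but not on $d$.

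Proposition~\ref{prop:hard} gives $S(\Hard(d,m))\geq2^{dm}/d$. For $d>c$ and large $m$, this is a contradiction.
\end{proof}

Together with the characterisation in \cite{BBMP23}, this shows that the same dichotomy holds for genuine size in QBF resolution.

\section{Conclusions and Open Problems}\label{sec:concl}

Allowing the \emph{queries} of a linear decision list to be intersections of two halfspaces increases its power exponentially. We have shown that intersecting two whole \emph{lists} costs only a polynomial. This collapses the constant levels of the rank hierarchy for linear decision trees, and it makes linear decision lists the exact model for QBF Cutting Planes at bounded alternation.

\subsubsection*{Open Problems}
We do not know whether the factor $L^{r-1}$ in Theorem~\ref{thm:tree} is necessary when the rank $r$ grows. In particular, does every polynomial-size linear decision tree have a polynomial-length list? A natural test case is the exclusive or of $\log n$ comparisons of $n$-bit numbers.

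Theorem~\ref{thm:dichotomy} concerns measures that see only the prefix and the strategy. It does not exclude descriptions that also consult the matrix, as reduction sequences do. It would be useful to find such a description that is substantially simpler than the refutation itself.

\end{document}
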